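\documentclass[12pt]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmq}[thm]{Remark}
\newtheorem*{notation}{Notation}

\title{Approximate and exact homogeneity of metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Melleray in the negative: an approximately ultrahomogeneous Polish metric space need not be ultrahomogeneous, even if it is geodesic, locally compact or separably categorical. Its isometry group may even fail to be the automorphism group of any ultrahomogeneous metric structure.
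\end{abstract}

\maketitle

\section*{Introduction}

Homogeneity comes in two strengths for metric structures. Given two finite tuples with the same quantifier-free type, one may ask for an automorphism that sends the first to the second, or only for automorphisms that send it arbitrarily close to the second. The general theory produces the approximate notion: metric Fra\"iss\'e limits are approximately ultrahomogeneous (\cite{BY15}), and every Polish group is the automorphism group of an approximately ultrahomogeneous structure, by a theorem of Melleray (\cite[theorem 6]{Mel}). The exact notion is strictly stronger. In the Banach lattice $L^p[0,1]$, for instance, all positive unit vectors have the same type, but only some of them have full support (see \cite{BU}).

Metric spaces with no further structure seem to behave better. The Urysohn space is built as a completion, and yet it is exactly ultrahomogeneous (\cite{Ury}), because a point whose distances to a finite set are almost right can be corrected by a small move. Its variants with a prescribed set of distances, studied by Sauer (\cite{Sau}), are ultrahomogeneous too. Melleray asked whether this is a general fact: \emph{is every approximately ultrahomogeneous Polish metric space ultrahomogeneous?} The question is taken up in Ka\"ichouh's thesis (\cite{Kai}). He also asked whether every Polish group is the automorphism group of an ultrahomogeneous metric structure. Ben Yaacov (\cite{BY18}) answered the second question negatively, by means of a structure in a richer language. To our knowledge, the first one has remained open.

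In this paper, we show that its answer is negative as well. We give four approximately ultrahomogeneous Polish metric spaces that are not ultrahomogeneous. The first is a real tree in which every orbit is meager (theorem \ref{tree}), and the second is locally compact (theorem \ref{lc}). These two are elementary, and both rely on a rationality constraint on finite subspaces. The third shows that such constraints are not the only obstacle: it is separably categorical (theorem \ref{categorical}), and its finite subspaces form a closed class with exact amalgamation. In the fourth, the failure cannot be repaired by changing the space or adding predicates, since its isometry group is not the automorphism group of any ultrahomogeneous metric structure (theorem \ref{group}). This last space is thus a counterexample to both of Melleray's questions.

The last two examples come from a single construction. Like Urysohn, we complete a countable rational structure. The class that we amalgamate is governed by an additive identity on quadruples, a group-valued version of the parity condition in Cherlin's semigeneric directed graph (\cite{Che}). In a separable space, this identity allows only countably many values for a certain difference of distances over a given pair of points, whereas the class allows continuum many.

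\section{Homogeneity}

In this section, we fix the terminology and record the cases where the two notions clearly agree. Metric structures are complete, as in \cite{BBHU}, and a \textbf{Polish metric space} is a complete separable one. Groups of automorphisms and of isometries carry the topology of pointwise convergence.

\begin{df}
A metric structure $N$ is \textbf{approximately ultrahomogeneous} if, for all finite tuples $a$ and $b$ in $N$ with the same quantifier-free type and all $\eps>0$, there is $g\in\Aut(N)$ such that $d(ga_i,b_i)\leqslant\eps$ for every $i$. It is \textbf{ultrahomogeneous} if this also holds for $\eps=0$.
\end{df}

In a metric space, $a$ and $b$ have the same quantifier-free type exactly when $a_i\mapsto b_i$ is an isometry.

\begin{rmq}\label{closed}
The tuples of a given quantifier-free type form a closed set. Hence a structure is ultrahomogeneous if and only if it is approximately ultrahomogeneous and the orbit of every finite tuple is closed. Orbits are closed in a discrete metric space, in a proper one (by the Arzel\`a--Ascoli theorem) and in a connected locally compact one (where the isometry group acts properly, by \cite{DW}). So there is no counterexample among those.
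\end{rmq}

A bounded separable structure in a countable language is \textbf{separably categorical} if it is the only separable model of its theory, up to isomorphism. We will only use this notion through the continuous Ryll-Nardzewski theorem (\cite[theorem 12.10]{BBHU}; see also \cite[section 5]{BT}).

\begin{fact}\label{RN}
Such a structure $N$ is separably categorical if and only if, for every $n$ and every $\eps>0$, some finite union of $\Aut(N)$-orbits is $\eps$-dense in $N^n$.
\end{fact}

\begin{notation}
Let $K$ be the compact group of sequences $(s_n)_{n\geqslant1}$ in $\Z/2\Z$, and let $K_0$ be the countable dense subgroup of finitely supported sequences. Put $|0|=0$ and $|s|=2^{-n}$ if $n$ is the least index with $s_n=1$. Finally, put
$$\kappa(s)=\sum_{n\,:\,s_n=1}5^{-n}.$$
The map $\kappa:K\to[0,\frac14]$ is injective, and $|\kappa(s)-\kappa(t)|\leqslant\kappa(s+t)\leqslant\frac12|s+t|$ for all $s,t\in K$.
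\end{notation}

\section{Two elementary counterexamples}

We start by showing that neither connectedness nor local compactness is enough on its own in remark \ref{closed}.

\subsection{A real tree}

We use the following standard facts (see \cite{Chi}). The completion of a real tree is a real tree. The components of the complement of a point are open, and the point is called a \textbf{branch point} if there are at least three of them. Every isometry between finite subsets $A$ and $B$ extends to an isometry between their convex hulls $[A]$ and $[B]$.

Start from the real line, with origin $o$. Given the tree built so far, glue a new copy of $[0,\infty)$ at each of its countably many points at rational distance from $o$. Repeat this $\omega$ times and call the union $T'$. Let $T$ be the completion of $T'$, a separable real tree, and let $T_0$ be the countable set of points of $T'$ at rational distance from $o$.

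Since $T'$ is connected and dense, it contains every point that disconnects $T$, hence the interior of every segment. Removing a point of $T'\setminus T_0$ leaves two components, and removing a point of $T_0$ leaves infinitely many. So $T_0$ is the set of branch points of $T$. Moreover, $T_0$ is dense in every non-degenerate segment, because $d(o,\cdot)$ is piecewise affine with slopes $\pm1$ along it.

\begin{lem}\label{rational}
Let $x\in T_0$ and $p\in T'$. Then $p\in T_0$ if and only if $d(x,p)$ is rational.
\end{lem}

\begin{proof}
Let $m$ be the median of $o$, $x$ and $p$. If $m=p$, then $d(x,p)+d(o,p)=d(o,x)$ is rational. Otherwise, $m$ is $o$, $x$ or a branch point, so $m\in T_0$ and $d(x,p)-d(o,p)=d(o,x)-2d(o,m)$ is rational.
\end{proof}

\begin{lem}\label{T0}
Every isometry between finite subsets of $T_0$ extends to an isometry of $T$.
\end{lem}

\begin{proof}
By back-and-forth and density, it suffices to extend an isometry $f:A\to B$ between non-empty finite subsets of $T_0$ to one more point $x\in T_0$, with image in $T_0$. Extend $f$ to $[A]$ and let $p$ be the point of $[A]$ closest to $x$. Then $p$ is $x$, a point of $A$ or a branch point, so $p\in T_0$. The point $f(p)$ lies in $[B]\subseteq T'$, so it is in $T_0$ by lemma \ref{rational}.

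Among the infinitely many rays glued at $f(p)$, pick one that points into a component of $T\setminus\{f(p)\}$ missing $B$. Send $x$ to the point of this ray at distance $d(x,p)$ from $f(p)$. This point is in $T_0$ by lemma \ref{rational}, and its distance to $f(a)$ is $d(x,p)+d(p,a)=d(x,a)$ for every $a\in A$.
\end{proof}

\begin{thm}\label{tree}
The geodesic Polish metric space $T$ is approximately ultrahomogeneous, and every orbit of $\Iso(T)$ in $T$ is meager. In particular, $\Iso(T)$ is not transitive on $T$.
\end{thm}

\begin{proof}
Let $f:A\to B$ be an isometry between non-empty finite subsets of $T$, extended to $[A]$, and let $\eps>0$. If $A$ is a singleton, we conclude by lemma \ref{T0} and the density of $T_0$.

Suppose that $[A]$ is not a segment. Then it has a branch point $c$, and both $c$ and $f(c)$ are in $T_0$. Consider the points of $[A]$ that are not endpoints of $[A]$ and are at rational distance from $c$. They are dense in $[A]$ and, by lemma \ref{rational}, they lie in $T_0$, as do their images under $f$. Choose a finite $\eps$-dense set of them, and an isometry $g$ of $T$ that agrees with $f$ on this set. Then $d(ga,f(a))\leqslant2\eps$ for all $a\in A$.

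Suppose now that $[A]$ is a segment of length $L>0$, parametrized isometrically by $\gamma:[0,L]\to T$, and put $\gamma'=f\circ\gamma$. We may assume that $\eps<L/3$. Pick $s,s'\in(0,\eps)$ with $\gamma(s),\gamma'(s')\in T_0$, and a rational $r\in(L-2\eps,L-\eps)$. By lemma \ref{rational}, the points $\gamma(s+r)$ and $\gamma'(s'+r)$ are in $T_0$. So lemma \ref{T0} gives an isometry $g$ of $T$ with $g\gamma(s+t)=\gamma'(s'+t)$ for $t=0$ and $t=r$, hence for all $t\in[0,r]$. Thus $g$ is within $\eps$ of $f$ on a $2\eps$-dense subset of $[A]$, and within $5\eps$ of $f$ on $A$.

Finally, let $x\in T$. Isometries preserve $T_0$, so $d(gx,o)=d(x,g^{-1}o)$ takes only countably many values as $g$ ranges over $\Iso(T)$. The orbit of $x$ is therefore covered by countably many spheres. In a geodesic space with more than one point, spheres are nowhere dense.
\end{proof}

\subsection{A locally compact space}

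Let $*$ be a new symbol, with the convention that $*+s=*$ for all $s\in K$. Let $V$ be a countably infinite set and $\theta$ a \textbf{generic} coloring of its unordered pairs by $K_0\cup\{*\}$. This means that for every finite $F\subseteq V$ and every $c:F\to K_0\cup\{*\}$, there are infinitely many $i\in V\setminus F$ with $\theta(i,j)=c(j)$ for all $j\in F$. As for the random graph, such colorings exist, and every finite partial isomorphism between two of them extends to an isomorphism.

On $Y=V\times K$, define
$$d\big((i,s),(j,t)\big)=
\begin{cases}
\kappa(s+t) & \text{if } i=j,\\
2+\kappa(s+t+\theta(i,j)) & \text{if } i\neq j \text{ and } \theta(i,j)\in K_0,\\
3 & \text{if } i\neq j \text{ and } \theta(i,j)=*.
\end{cases}$$
The inequalities satisfied by $\kappa$ show that $d$ is a metric. The sets $\{i\}\times K$ are compact and at distance at least $2$ from one another, so $Y$ is Polish and locally compact.

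\begin{thm}\label{lc}
The space $Y$ is approximately ultrahomogeneous but not ultrahomogeneous.
\end{thm}

\begin{proof}
Let $f$ be an isometry between two subsets of $Y$, and let $F\subseteq V$ be the projection of its domain. Since $\kappa$ is injective, there are an injection $\sigma:F\to V$ and elements $t_i\in K$ such that
\begin{equation}\label{form}
f(i,s)=(\sigma(i),s+t_i)\quad\text{and}\quad\theta(\sigma(i),\sigma(j))=\theta(i,j)+t_i+t_j\ \text{ for } i\neq j \text{ in } F.
\end{equation}
In particular, $t_i+t_j\in K_0$ whenever $\theta(i,j)\neq*$.

Suppose that the domain of $f$ is finite. For $i\in F$, let $q_i\in K_0$ be the truncation of $t_i$ to its first $n$ coordinates, and put $q_i=0$ for $i\notin F$. If $n$ is large, then $q_i+q_j=t_i+t_j$ for all $i\neq j$ in $F$ with $\theta(i,j)\neq*$. The coloring $\theta'(i,j)=\theta(i,j)+q_i+q_j$ is again generic, and $\sigma$ is a partial isomorphism from $(V,\theta')$ to $(V,\theta)$. Extend it to an isomorphism $\tau$. Then $(i,s)\mapsto(\tau(i),s+q_i)$ is an isometry of $Y$, and it is within $5^{-n}$ of $f$.

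Now apply \eqref{form} to an isometry of the whole of $Y$. Any two elements of $V$ are joined to a common third one by colors in $K_0$, so $t_i+t_j\in K_0$ for all $i$ and $j$. Pick $i,j$ with $\theta(i,j)=*$, and $s\in K\setminus K_0$. The pairs $\big((i,0),(j,0)\big)$ and $\big((i,0),(j,s)\big)$ are then isometric, but no isometry of $Y$ sends the first to the second.
\end{proof}

\section{Counterexamples by amalgamation}

In $T$, the distances between branch points are rational. In $Y$, the elements of $K$ read along a cycle that avoids the color $*$ add up to an element of $K_0$. We now build spaces whose finite subsets obey no constraint of this kind.

\subsection{Block structures}

We carry out the construction in two settings at once. Each consists of an abelian group $\Gamma$ with a norm $|\cdot|$, a set of distances $R$ with an operation $\oplus$, and countable dense subsets $\Gamma_0\subseteq\Gamma$ and $R_0\subseteq R$.
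\begin{itemize}
\item In the \textbf{real setting}, $\Gamma=\R$, $\Gamma_0=\Q$, $R=[0,\infty)$, $R_0=R\cap\Q$ and $r\oplus s=r+s$.
\item In the \textbf{dyadic setting}, $\Gamma=K$, $\Gamma_0=K_0$, $R=R_0=\{0\}\cup\{2^{-n}:n\geqslant1\}$ and $r\oplus s=\max(r,s)$.
\end{itemize}
In both, $|\alpha+\beta|\leqslant|\alpha|\oplus|\beta|$. A \textbf{$\oplus$-metric} is a metric $\rho$ with values in $R$ such that $\rho(x,z)\leqslant\rho(x,y)\oplus\rho(y,z)$.

\begin{rmq}\label{extension}
Every $1$-Lipschitz map $u$ from a subset of a finite $\oplus$-metric space to $\Gamma$ extends to a $1$-Lipschitz map on the whole space. If the subset is empty, take the zero map. Otherwise, add the points one at a time. Give a new point $x$ the value $\min_a(u(a)+\rho(a,x))$ in the real setting, and the value of $u$ at a point of the domain nearest to $x$ in the dyadic setting. If $\rho$ takes values in $R_0$ and $u$ in $\Gamma_0$, then the extension takes values in $\Gamma_0$.
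\end{rmq}

\begin{df}
A \textbf{block structure} is a set endowed with
\begin{itemize}
\item a partition into non-empty \textbf{blocks},
\item a $\oplus$-metric $\rho$ on each block and
\item a symmetric function $\psi$ with values in $\Gamma$, defined on pairs of points from distinct blocks,
\end{itemize}
such that, for all distinct blocks $I$ and $J$, all $x,x'\in I$ and all $y,y'\in J$,
\begin{align}
\psi(x,y)-\psi(x',y)&=\psi(x,y')-\psi(x',y'),\label{additive}\\
|\psi(x,y)-\psi(x',y)|&\leqslant\rho(x,x').\label{lipschitz}
\end{align}
It is \textbf{rational} if $\rho$ takes values in $R_0$ and $\psi$ in $\Gamma_0$.
\end{df}

Whenever we write a bound on $\rho(x,y)$, it is understood that $x$ and $y$ lie in the same block.

Conditions \eqref{additive} and \eqref{lipschitz} are easier to handle in the following form. A \textbf{potential} is a family of maps $u_J$, one for each block $J$, from the complement of $J$ to $\Gamma$, which are $1$-Lipschitz on each block and satisfy
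$$\psi(x,y)=u_J(x)+u_I(y)\quad\text{for all distinct blocks } I,J \text{ and all } x\in I,\ y\in J.$$
Given only the blocks and $\rho$, any family of blockwise $1$-Lipschitz maps $u_J$ defines a block structure by this formula. Potentials are not unique, and they are not part of the structure.

\begin{lem}\label{potential}
Every block structure has a potential, and every potential on a substructure extends to the whole structure. For rational structures, the same holds for potentials with values in $\Gamma_0$.
\end{lem}

\begin{proof}
For each unordered pair of distinct blocks $I$ and $J$, choose $x_0\in I$, $y_0\in J$ and a decomposition $\psi(x_0,y_0)=\alpha+\beta$, with $\alpha,\beta\in\Gamma_0$ in the rational case. For $x\in I$ and $y\in J$, put
\begin{equation}\label{gauge}
u_J(x)=\psi(x,y_0)-\beta\quad\text{and}\quad u_I(y)=\psi(x_0,y)-\alpha.
\end{equation}
This is a potential by \eqref{additive} and \eqref{lipschitz}. To extend a potential $v$ given on a substructure, whenever both $I$ and $J$ meet the substructure, choose $x_0$ and $y_0$ in it and take $\alpha=v_J(x_0)$ and $\beta=v_I(y_0)$.
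\end{proof}

\begin{prop}\label{AP}
Finite block structures have the amalgamation property, and so do finite rational block structures.
\end{prop}

\begin{proof}
Let $B$ and $C$ be finite block structures that intersect in a common substructure $A$, possibly empty. By lemma \ref{potential}, they have potentials that agree on $A$. Partition $B\cup C$ by merging a block of $B$ with a block of $C$ exactly when they intersect. On a merged block $I$, take the usual amalgam of the two $\oplus$-metrics:
$$\rho(b,c)=\min_{a\in I\cap A}\rho(b,a)\oplus\rho(a,c)\quad\text{for } b\in I\cap B \text{ and } c\in I\cap C.$$

Let $I$ and $J$ be distinct blocks of $B\cup C$. The map $u_J$ is already given on $I\cap B$ if $J$ meets $B$, and on $I\cap C$ if $J$ meets $C$. If it is given on both sets and both are non-empty, then $I$ and $J$ both meet $A$, so the two definitions agree on $I\cap A$. Their union is then $1$-Lipschitz, by the definition of $\rho$. In all cases, we may extend $u_J$ to $I$ by remark \ref{extension}. The resulting family defines a block structure on $B\cup C$ which extends those of $B$ and $C$, and which is rational if they are.
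\end{proof}

\subsection{The limit}

There are countably many finite rational block structures up to isomorphism. Regarded as relational structures, with one binary relation for each value of $\rho$ and of $\psi$, they form a Fra\"iss\'e class. Let $M$ be its limit (\cite[theorem 7.1.2]{Hod}). Thus $M$ is a countable rational block structure, every isomorphism between finite substructures of $M$ extends to an automorphism, and every finite rational extension of a finite substructure $A\subseteq M$ embeds in $M$ over $A$.

Let $X$ be obtained from $M$ by completing each block. By \eqref{lipschitz}, the function $\psi$ extends continuously and makes $X$ a block structure with countably many blocks. Every automorphism of $M$ extends to $X$.

\begin{df}
Let $\eps\in R_0$ be positive. Two finite tuples $a$ and $b$ of the same length, each in some block structure, are \textbf{$\eps$-similar} if the following hold for all $i$ and $j$:
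\begin{itemize}
\item $a_i$ and $a_j$ are in the same block if and only if $b_i$ and $b_j$ are,
\item if they are, then $\rho(a_i,a_j)\leqslant\rho(b_i,b_j)\oplus\eps$ and $\rho(b_i,b_j)\leqslant\rho(a_i,a_j)\oplus\eps$, and
\item if they are not, then $|\psi(a_i,a_j)-\psi(b_i,b_j)|\leqslant\eps$.
\end{itemize}
\end{df}

The next lemma says that similar tuples can be placed close to each other. Note that all the points are allowed to move.

\begin{lem}\label{perturb}
Let $a$ be a tuple in $M$ and $b$ an $\eps$-similar tuple in a rational block structure. Then $M$ contains a tuple $b'$ isomorphic to $b$ such that $\rho(a_i,b'_i)\leqslant2\eps$ for all $i$.
\end{lem}

\begin{proof}
Let $A$ and $B$ be the structures enumerated by $a$ and $b$, and put $\eta=\eps\oplus\eps$. The enumerations match the blocks of $A$ with those of $B$. Define potentials on $A$ and $B$ by \eqref{gauge}, with $\alpha=0$ and with base points of the same indices on both sides. Then $|u_J(a_k)-u_J(b_k)|\leqslant\eta$ whenever $a_k\notin J$.

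On the disjoint union of $A$ and $B$, merge the matching blocks. For $x\in A$ and $y\in B$ in a merged block, put
$$\rho(x,y)=\min_k\ \rho(x,a_k)\oplus\eta\oplus\rho(b_k,y),$$
where $k$ ranges over the indices of that block. This is a $\oplus$-metric. Up to exchanging $A$ and $B$, the only inequality that is not immediate is $\rho(x,x')\leqslant\rho(x,y)\oplus\rho(y,x')$ for $x,x'\in A$ and $y\in B$, and it follows from
$$\rho(a_k,a_l)\leqslant\eta\oplus\rho(b_k,b_l)\leqslant\eta\oplus\rho(b_k,y)\oplus\rho(y,b_l).$$
By the choice of $\eta$, each $u_J$ is $1$-Lipschitz on the merged blocks. We thus get a rational block structure that extends both $A$ and $B$, in which $\rho(a_i,b_i)\leqslant\eta\leqslant2\eps$. It remains to embed it in $M$ over $A$.
\end{proof}

\begin{prop}\label{similar}
If $a$ and $b$ are $\eps$-similar tuples in $X$, then there is an automorphism $g$ of $X$ such that $\rho(ga_i,b_i)\leqslant12\eps$ for all $i$.
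\end{prop}

\begin{proof}
Choose tuples $a'$ and $b'$ in $M$ with $\rho(a_i,a'_i)\leqslant\eps$ and $\rho(b_i,b'_i)\leqslant\eps$. By \eqref{lipschitz}, they are $\eps'$-similar, where $\eps'=\eps\oplus\eps\oplus\eps\oplus\eps\oplus\eps\leqslant5\eps$. Lemma \ref{perturb} gives a copy $b''$ of $b'$ in $M$ with $\rho(a'_i,b''_i)\leqslant10\eps$. Take for $g$ the extension to $X$ of an automorphism of $M$ that sends $b''$ to $b'$.
\end{proof}

\begin{prop}\label{universal}
Every finite block structure embeds in $X$.
\end{prop}

\begin{proof}
Let $b$ enumerate a finite block structure, and fix a potential on it. For every positive $\eps\in R_0$, there is a rational structure that is $\eps$-similar to $b$. In the real setting, replace each non-zero distance $r$ by a rational in $[r+\eps/2,r+\eps]$, and each value of the potential by a rational within $\eps/4$ of it. In the dyadic setting, keep the distances and truncate all the values of the potential to their first $n$ coordinates, with $n$ large. In both cases, the triangle inequality and the Lipschitz condition are preserved.

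For $k\geqslant1$, let $b^k$ be rational and $2^{-k}$-similar to $b$. Then $b^k$ and $b^{k+1}$ are $(2^{-k}\oplus2^{-k})$-similar. By lemma \ref{perturb}, we can inductively find copies $a^k$ of $b^k$ in $M$ with $\rho(a^k_i,a^{k+1}_i)\leqslant4\cdot2^{-k}$. They converge in $X$ to a copy of $b$.
\end{proof}

\subsection{From block structures to metric spaces}

Since $\psi$ is symmetric, all the data attached to a pair of points can be stored in one distance. Fix an injective $\frac12$-Lipschitz map $\chi:\Gamma\to[0,\frac14]$: we take $\chi(t)=(1+\tanh t)/8$ in the real setting and $\chi=\kappa$ in the dyadic one. On any block structure, put
$$d(x,y)=
\begin{cases}
\dfrac{\rho(x,y)}{1+\rho(x,y)} & \text{if $x$ and $y$ are in the same block},\\[2ex]
2+\chi(\psi(x,y)) & \text{otherwise}.
\end{cases}$$

\begin{lem}\label{coding}
The function $d$ is a metric. A partial map between block structures is isometric for $d$ if and only if it is a partial isomorphism. Moreover, $(X,d)$ is a Polish metric space.
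\end{lem}

\begin{proof}
The triangle inequality holds within a block because $t\mapsto t/(1+t)$ is increasing and subadditive, and it holds across three blocks because the distances then lie in $[2,3]$. If $x$ and $x'$ are in one block and $y$ in another, then $d(x,x')<1$ and, by \eqref{lipschitz},
$$|d(x,y)-d(x',y)|\leqslant\min\Big(\frac{\rho(x,x')}2,\frac14\Big)\leqslant d(x,x').$$

Two points are in the same block exactly when their distance is less than $1$. Their distance then determines $\rho$, and otherwise it determines $\psi$. This gives the second assertion. Finally, $M$ is dense in $X$, and a $d$-Cauchy sequence eventually stays in one block, where it is $\rho$-Cauchy.
\end{proof}

From now on, we view $X$ as a metric space. Its isometries are its automorphisms as a block structure.

\begin{thm}\label{main}
In both settings, the space $X$ is approximately ultrahomogeneous. For every positive $r\in R$, the pairs of points at distance $r/(1+r)$ fall into continuum many orbits of $\Iso(X)$. In particular, $X$ is not ultrahomogeneous.
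\end{thm}

\begin{proof}
Isometric tuples are $\eps$-similar for every $\eps$ by lemma \ref{coding}, so the first assertion follows from proposition \ref{similar}.

Given $x$ and $x'$ in a block $I$ with $\rho(x,x')=r$, consider the set
$$\Sigma(x,x')=\{\psi(x,y)-\psi(x',y):y\in X\setminus I\}\subseteq\Gamma.$$
It depends only on the orbit of $(x,x')$. By \eqref{additive}, the difference $\psi(x,y)-\psi(x',y)$ depends only on the block of $y$, so $\Sigma(x,x')$ is countable.

On the other hand, let $\gamma\in\Gamma$ satisfy $|\gamma|\leqslant r$. There is a block structure with blocks $\{x,x'\}$ and $\{y\}$ in which $\rho(x,x')=r$, $\psi(x,y)=\gamma$ and $\psi(x',y)=0$, and it embeds in $X$ by proposition \ref{universal}. So the sets $\Sigma(x,x')$ cover the closed ball of radius $r$ in $\Gamma$, which has the cardinality of the continuum.
\end{proof}

\subsection{Categoricity}

In the dyadic setting, both $\Gamma$ and $R$ are compact. This gives our third counterexample.

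\begin{thm}\label{categorical}
There is a separably categorical Polish metric space that is approximately ultrahomogeneous but not ultrahomogeneous.
\end{thm}

\begin{proof}
Take $X$ in the dyadic setting. By theorem \ref{main}, only categoricity remains to be proved. For $\eps=2^{-k}$, two $n$-tuples are $\eps$-similar as soon as they are partitioned into blocks in the same way, they give the same values to $\max(\rho,\eps)$, and their values of $\psi$ have the same first $k$ coordinates. There are finitely many possibilities for these data. By proposition \ref{similar}, some finite union of orbits is thus $12\eps$-dense in $X^n$, and fact \ref{RN} applies.
\end{proof}

Recall that the \textbf{age} of a metric space is the class of finite metric spaces that embed in it. Call a class of finite metric spaces \textbf{compact} if, for every $n$, the distance matrices of $n$-tuples in its members form a compact set.

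\begin{cor}
There is a compact hereditary class of finite metric spaces, with the joint embedding and amalgamation properties, that is not the age of any separable metric space, complete or not, in which all isometries between finite subsets extend to isometries of the space.
\end{cor}

\begin{proof}
Take the age of $X$ in the dyadic setting. It has joint embedding and amalgamation by propositions \ref{AP} and \ref{universal}. The space of orbit closures in $X^n$ is complete and totally bounded, and the distance matrix is a continuous function on it, so the class is compact.

The axioms of block structures involve at most four points, so any metric space with this age comes from a block structure. If the space is separable, it has countably many blocks, and the counting argument of theorem \ref{main} applies to it.
\end{proof}

\subsection{An obstruction in the group}

We now turn to the real setting, and put $G=\Iso(X)$. We will show that the defect of $X$ is shared by every structure whose automorphism group is $G$. Fix two points $x_1,x_2$ in a block $I_0$ of $M$ with $\rho(x_1,x_2)=2$, and consider the neighborhood of the identity
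$$U=\{g\in G:\rho(gx_1,x_1)<1\text{ and }\rho(gx_2,x_2)<1\}.$$

\begin{prop}\label{obstruction}
Let $G$ act continuously, transitively and by isometries on a complete metric space $(Z,d_Z)$, and let $z\in Z$. Then for every $\delta>0$, there is $k\in G\setminus U$ such that $d_Z(kz,z)<\delta$.
\end{prop}

\begin{proof}
We use $Z$ to make the countable set of blocks into a complete pseudometric space, and we then build a path in that space. The group $G$ is transitive on the blocks, since $\Aut(M)$ is transitive on $M$. So we may define a pseudometric on the set of blocks by
$$D(J,J')=\inf\{d_Z(kz,z):k\in G,\ kJ=J'\}.$$

Let us check that $D$ is complete. Suppose that $D(J_n,J_{n+1})<2^{-n}$ for all $n\geqslant0$, and choose $k_n\in G$ with $k_nJ_{n+1}=J_n$ and $d_Z(k_nz,z)<2^{-n}$. Then $g_n=k_0\cdots k_{n-1}$ sends $J_n$ to $J_0$, and the sequence $(g_nz)$ is Cauchy. By completeness and transitivity, it converges to $gz$ for some $g\in G$. Since $g^{-1}g_n$ sends $J_n$ to $g^{-1}J_0$, we get $D(J_n,g^{-1}J_0)\leqslant d_Z(g_nz,gz)\to0$.

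Now write $M$ as an increasing union of finite sets $A_n$ containing $x_1$ and $x_2$. Define $w:M\to\Q$ by $w(a)=\rho(a,x_2)$ on $I_0$ and $w(a)=0$ elsewhere. For every rational $t\in[0,1]$, the map $tw$ is $1$-Lipschitz on each block. So there is a point $y_n(t)\in M$, whose block does not meet $A_n$, such that
$$\psi(a,y_n(t))=t\,w(a)\quad\text{for all } a\in A_n.$$
Let $J_n(t)$ be the block of $y_n(t)$ in $X$. We claim that for every $\eps>0$, there are $N$ and $\tau>0$ such that
\begin{equation}\label{equi}
D(J_m(s),J_n(t))\leqslant\eps\quad\text{whenever } m,n\geqslant N \text{ and } |s-t|\leqslant\tau.
\end{equation}
Indeed, the action on $Z$ is continuous and $M$ is dense in $X$. Hence there are $N$ and a rational $\eta>0$ such that every $k\in G$ with $\rho(ka,a)\leqslant12\eta$ for all $a\in A_N$ satisfies $d_Z(kz,z)\leqslant\eps$. Choose $\tau$ so that $\tau w\leqslant\eta$ on $A_N$. For $m,n,s,t$ as in \eqref{equi}, the tuples $(A_N,y_m(s))$ and $(A_N,y_n(t))$ are $\eta$-similar. Proposition \ref{similar} then gives such a $k$ that sends $J_m(s)$ to $J_n(t)$, which proves the claim.

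By \eqref{equi} and the completeness of $D$, the limit $J(t)=\lim_nJ_n(t)$ exists in the metric quotient of the set of blocks, and it depends uniformly continuously on the rational $t$. So it extends to a continuous path defined on $[0,1]$. The function $t\mapsto D(J(0),J(t))$ is continuous and takes countably many values, hence it is zero. For $n$ large, there is therefore $k\in G$ with $kJ_n(0)=J_n(1)$ and $d_Z(kz,z)<\delta$.

It remains to see that $k\notin U$. Put $y=y_n(0)$ and $y'=y_n(1)$. Since $ky$ and $y'$ lie in the same block, \eqref{additive} gives
$$\psi(kx_1,y')-\psi(kx_2,y')=\psi(kx_1,ky)-\psi(kx_2,ky)=\psi(x_1,y)-\psi(x_2,y)=0.$$
But $\psi(x_1,y')-\psi(x_2,y')=2$. If $k$ were in $U$, these two differences would be less than $2$ apart, by \eqref{lipschitz}.
\end{proof}

\begin{thm}\label{group}
There is an approximately ultrahomogeneous Polish metric space whose isometry group is not isomorphic, as a topological group, to the automorphism group of any ultrahomogeneous metric structure.
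\end{thm}

\begin{proof}
Take $X$ in the real setting, and suppose that $G$ is identified with $\Aut(N)$ for some ultrahomogeneous structure $N$. As $U$ is a neighborhood of the identity, there are a finite tuple $z$ in $N$ and $\delta>0$ such that every $k\in G$ moving each entry of $z$ by less than $\delta$ lies in $U$. By remark \ref{closed}, the orbit $Z$ of $z$ is closed, hence complete for the maximum metric. The action of $G$ on $Z$ contradicts proposition \ref{obstruction}.
\end{proof}

\begin{rmq}
The group built by Ben Yaacov in \cite{BY18} has no non-trivial transitive continuous isometric action on a complete metric space at all, whereas $G$ acts transitively on the discrete set of blocks. We do not know whether the isometry group of a non-trivial approximately ultrahomogeneous metric space can have this stronger property. Nor do we know whether a separably categorical example can fail to be homogeneous on points, as the tree of theorem \ref{tree} does.
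\end{rmq}

\end{document}
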